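\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Rooted Tree Maps via Triangular Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed $\Q\langle x,y\rangle$ in an algebra of triangular matrices on which each of Tanaka's rooted tree maps acts by rescaling the entries. This gives a short construction of the maps and, after one application of dominated convergence, the relations they induce among multiple zeta values. Kawashima's relation, the duality and the harmonic product are not used.
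\end{abstract}

\maketitle

\section{Introduction}

Rooted forests form a basis of the Connes--Kreimer Hopf algebra $H$ \cite{CK}. Tanaka \cite{T} found an action of $H$ on noncommutative polynomials in two letters and showed that it produces linear relations among multiple zeta values. This paper gives short, self-contained proofs of his three main theorems, which are restated below with their original numbers.

The following notation is used throughout.
\begin{itemize}
\item $\I$, $\bullet$ : the empty forest and the tree with one node
\item $\Delta$, $B_+$ : the coproduct and the grafting operator of $H$
\item $\FH:=\Q\langle x,y\rangle\supset\FH^0:=\Q+x\FH y$, and $z:=x+y$
\item $R_u$ : multiplication by $u$ on the right
\item $M$ : the multiplication map $v\otimes w\mapsto vw$.
\end{itemize}
The first theorem defines the \emph{rooted tree maps}.

\begin{thm}\label{thm1}
There is a unique way to attach to each rooted forest $f$ a $\Q$-linear map $f:\FH\to\FH$ so that $\I$ is the identity and, for $u\in\{x,y\}$, $w\in\FH$ and forests $f,g\neq\I$,
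\begin{itemize}
\item[(i)] $\bullet(x)=xy$ and $\bullet(y)=-xy$,
\item[(i')] $f(u)\in\FH y$ and $B_+(f)(u)=R_yR_{y+z}R_y^{-1}f(u)$,
\item[(i'')] $(fg)(u)=f(g(u))$,
\item[(ii)] $f(wu)=M(\Delta(f)(w\otimes u))$.
\end{itemize}
\end{thm}

The second describes their structure.

\begin{thm}\label{thm2}
There are linear maps $\phi_f:\FH\to\FH$ such that, for all forests $f,g\neq\I$,
\begin{itemize}
\item[(a)] $[f,R_x]=R_y\phi_fR_x$,
\item[(b)] $f(\Q x+\Q y+\FH^0)\subset x\FH y$,
\item[(c)] $\phi_{B_+(f)}=f+R_z\phi_f$,
\item[(d)] $\phi_f$ is a polynomial over $\Q$ in $R_z$ and rooted tree maps, homogeneous of degree $\deg f-1$, where $\deg R_z=1$,
\item[(e)] $[f,g]=0$,
\item[(f)] $f(vw)=M(\Delta(f)(v\otimes w))$ for all $v,w\in\FH$.
\end{itemize}
\end{thm}

Multiple zeta values (MZV's) enter through Hoffman's evaluation map \cite{H}. This is the $\Q$-linear map $Z:\FH^0\to\R$ with $Z(1)=1$ and
\[
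Z(x^{k_1-1}y\cdots x^{k_r-1}y)=\sum_{m_1>\cdots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}\qquad(k_1>1).
\]
The principal result of \cite{T} is the third theorem.

\begin{thm}\label{thm3}
For every forest $f\neq\I$ we have $f(\FH^0)\subset\ker Z$.
\end{thm}

In \cite{T} the first two theorems come from a joint induction with commutator identities. A second induction, on spaces of operators built from the harmonic product, reduces the third to the linear part of Kawashima's relation \cite{Kaw} and the duality. Murahara and Tanaka \cite{MT} later expressed the maps of \cite{T} as multiplications for a variant of the harmonic product. Their formula gives a more direct reduction, but Kawashima's relation remains the input, and Bachmann and Tanaka \cite{BT} showed that its linear part is equivalent to Theorem \ref{thm3}. Kawashima's relation itself, including its nonlinear part, has been proved by Newton series \cite{Kaw}, from regularized double shuffle and duality \cite{KY}, by regularizing Hurwitz-type MZV's \cite{KXY}, and through modified harmonic sums and connected sums \cite{HMSW}.

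Our proof needs neither the reduction nor Kawashima's relation. We realize $x$ and $y$ as triangular matrices and let a forest act by
\[
f(A)_{nm}=\gamma_{nm}(f)A_{nm},
\]
where the $\gamma_{nm}$ are explicit characters of $H$. Commutativity is then automatic, and the coproduct rule is the composition law of these characters. The entries in one column specialize to the moments of a measure whose total mass is an MZV, and Theorem \ref{thm3} follows by integrating $1-(1-q)^N$ and letting $N\to\infty$.

Several ideas are borrowed. That rooted tree maps are multiplication operators in disguise is the insight of \cite{MT}, the work closest to ours (see Remark \ref{rem}). Continuing a product identity for finite sums from $n\geq1$ to $n=0$ is Kawashima's idea. The integrals in Section \ref{sec4} are Yamamoto's \cite{Y1}, and he applied them to Kawashima's functions in \cite{Y2}. What we add is the matrix model and the limit argument that replaces the theory of Newton series.

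\section{Rooted Trees and Characters}

\subsection{Forests and the coproduct}
All trees are rooted and non-planar. The algebra $H$ is the polynomial ring over $\Q$ on the set of trees. Its monomials are the forests, and $\deg f$ is the number of nodes of a forest $f$. Joining the roots of $f$ to a new root gives the tree $B_+(f)$, and every tree arises in this way from exactly one forest; in particular $\bullet=B_+(\I)$. The coproduct, written $\Delta(f)=\sum f'\otimes f''$, is the algebra homomorphism $H\to H\otimes H$ determined by
\begin{equation}\label{cop}
\Delta(B_+(f))=B_+(f)\otimes\I+\sum f'\otimes B_+(f'').
\end{equation}
It preserves the total degree.

\subsection{The characters $\gamma_{nm}$}
Let $K=\Q[t_k\mid k\in\Z]$. For integers $n\geq m$ define algebra homomorphisms $\gamma_{nm}:H\to K$, recursively in the degree, by
\begin{equation}\label{gamma}
\gamma_{nm}(B_+(f))=\sum_{m<k\leq n}t_k\bigl(\gamma_{n,k-1}(f)-2\gamma_{nk}(f)\bigr).
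\end{equation}
Note that $\gamma_{nn}$ vanishes on every nonempty forest. Recursions of this type define the elementary weights of Runge--Kutta methods, and the next statement is an instance of Butcher's composition law \cite{B}.

\begin{prop}\label{chen}
For $n\geq l\geq m$ and $f\in H$,
\[
\gamma_{nm}(f)=\sum\gamma_{nl}(f')\gamma_{lm}(f'').
\]
\end{prop}

\begin{proof}
We use induction on the degree, for all $n,l,m$ at once. Both sides are algebra homomorphisms, so it suffices to treat a tree $B_+(f)$. By \eqref{cop} and \eqref{gamma}, the right side is then
\[
\gamma_{nl}(B_+(f))+\sum_{m<k\leq l}t_k\sum\gamma_{nl}(f')\bigl(\gamma_{l,k-1}(f'')-2\gamma_{lk}(f'')\bigr).
\]
The first term is the part $l<k\leq n$ of the sum \eqref{gamma}. By the induction hypothesis, the second is the part $m<k\leq l$.
\end{proof}

\section{Rooted Tree Maps}

\subsection{The action on matrices}
Let $\A$ be the algebra of lower triangular matrices $A=(A_{nm})_{n\geq m}$ over $K$, with rows and columns indexed by $\Z$. The product $(AB)_{nm}=\sum_{m\leq l\leq n}A_{nl}B_{lm}$ involves only finite sums. Define $x,y\in\A$ by
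\[
x_{nm}=t_n\quad(n\geq m),\qquad y_{nm}=-t_n\quad(n>m),\qquad y_{nn}=0.
\]
Then $z=x+y$ is diagonal, with $z_{nn}=t_n$.

\begin{lem}\label{inj}
The resulting homomorphism $\FH\to\A$ is injective. In fact $w\in\FH$ is determined by its entries $w_{n0}$, $n\geq0$.
\end{lem}

\begin{proof}
Expand $w\neq0$ in words in $y$ and $z$, and let $r$ be the least number of $y$'s in a word that occurs. Words with more than $r$ letters $y$ have $(r,0)$ entry zero, while
\[
(z^{e_r}y\cdots z^{e_1}yz^{e_0})_{r0}=(-1)^rt_r^{e_r+1}\cdots t_1^{e_1+1}t_0^{e_0}.
\]
These monomials are distinct, so $w_{r0}\neq0$.
\end{proof}

From now on $\FH$ is regarded as a subalgebra of $\A$. For a forest $f$, define operators $f$ and $\phi_f$ on $\A$ by
\begin{equation}\label{action}
f(A)_{nm}=\gamma_{nm}(f)A_{nm},\qquad
\phi_f(A)_{nm}=\frac{\gamma_{nm}(f)-\gamma_{n,m-1}(f)}{t_m}A_{nm}.
\end{equation}
The fraction lies in $K$: by \eqref{gamma},
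\begin{equation}\label{diff}
\gamma_{nm}(B_+(f))-\gamma_{n,m-1}(B_+(f))=t_m\bigl(2\gamma_{nm}(f)-\gamma_{n,m-1}(f)\bigr),
\end{equation}
so $\gamma_{nm}$ and $\gamma_{n,m-1}$ agree modulo $t_m$ on trees, hence on $H$.

Since $(Az)_{nm}=t_mA_{nm}$, the operators $f$, $\phi_g$ and $R_z$ all rescale entries, and therefore commute. The multiplicativity of $\gamma_{nm}$ and Proposition \ref{chen} give
\begin{equation}\label{module}
(fg)(A)=f(g(A)),\qquad f(AB)=\sum f'(A)f''(B).
\end{equation}

\begin{lem}\label{phi}
For all forests $f,g$, the following hold on $\A$:
\begin{gather*}
[f,R_x]=R_y\phi_fR_x,\\
\phi_{B_+(f)}=f+R_z\phi_f,\qquad
\phi_{fg}=f\phi_g+\phi_fg-R_z\phi_f\phi_g.
\end{gather*}
\end{lem}

\begin{proof}
The first identity is a telescoping sum:
\begin{align*}
(\phi_f(Ax)y)_{nm}
&=\sum_{m<k\leq n}\bigl(\gamma_{n,k-1}(f)-\gamma_{nk}(f)\bigr)\sum_{k\leq l\leq n}A_{nl}t_l\\
&=\sum_{m\leq l\leq n}\bigl(\gamma_{nm}(f)-\gamma_{nl}(f)\bigr)A_{nl}t_l
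=(f(Ax)-f(A)x)_{nm}.
\end{align*}
The second restates \eqref{diff}. The third is, entry by entry, the identity $ab-a'b'=a(b-b')+(a-a')b-(a-a')(b-b')$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
As identities on $\A$, we already have (a), (c), (e) and (f). Property (d) follows by induction from $\phi_\I=0$ and the two recursions in Lemma \ref{phi}. A forest $f\neq\I$ annihilates diagonal matrices, so $f(1)=f(z)=0$. Applying (a) to $1$ therefore gives
\begin{equation}\label{letters}
f(x)=-f(y)=\phi_f(x)y.
\end{equation}

We show by induction on $\deg f\geq1$ that $f(x)\in x\FH y$ and that $f$ preserves $\FH$, $x\FH$ and $\FH y$. By (d) and the induction hypothesis, $\phi_f$ preserves $x\FH$, so the element \eqref{letters} lies in $x\FH y$. For letters $u_i\in\{x,y\}$, \eqref{module} writes $f(u_1\cdots u_r)$ as a sum of products $f_1(u_1)\cdots f_r(u_r)$ with $\deg f_i\leq\deg f$. Each factor either equals $u_i$ or lies in $x\FH y$, which completes the induction. Thus $f$ and $\phi_f$ restrict to $\FH$, and (b) holds.

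It remains to check the rules of Theorem \ref{thm1}. Rules (i'') and (ii) are cases of \eqref{module}. Rule (i) is \eqref{letters} with $\phi_\bullet=\mathrm{id}$. Rule (i') follows from \eqref{letters} and (c):
\[
B_+(f)(x)=\bigl(f(x)+\phi_f(x)z\bigr)y=\phi_f(x)(y+z)y.
\]
Uniqueness follows by induction on the degree. Indeed, (i), (i') and (i'') determine $f$ on letters, and (ii) then forces $f(1)=0$ and determines $f$ on longer words. \qed

\section{Application to MZV's}\label{sec4}

\subsection{Moments}
For $w\in\FH y$ and $n\geq1$, let $a_n(w)\in\Q$ be the value of $-w_{n0}$ at $t_k=1/k$ for $k\geq1$ and $t_k=0$ for $k\leq0$. Since $w_{00}=0$, matrix multiplication gives
\begin{equation}\label{rec}
a_n(y)=\frac1n,\qquad a_n(zw)=\frac{a_n(w)}n,\qquad a_n(xw)=\frac1n\sum_{m=1}^na_m(w).
\end{equation}
By \eqref{action}, a forest $f$ multiplies $a_n(w)$ by a number independent of $w$. Taking $w=y$ identifies this number, and we obtain
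\begin{equation}\label{key}
a_n(f(w))=n\,a_n(f(y))\,a_n(w)\qquad(w\in\FH y,\ n\geq1).
\end{equation}

The elements $vy$, with $v$ a word in $x$ and $z$, form a basis of $\FH y$. Attach to them functions on $(0,1)$ by
\[
\kappa_y(q)=1,\qquad
\kappa_{zw}(q)=\int_q^1\kappa_w(p)\frac{dp}p,\qquad
\kappa_{xw}(q)=\int_0^q\kappa_w(p)\frac{dp}{1-p}.
\]
They are nonnegative, and each has integral $1$, by induction and Tonelli's theorem. Extend $w\mapsto\kappa_w$ linearly to $\FH y$. The next proposition is a form of Yamamoto's integral expression \cite[Theorem 1.2]{Y1}; its proof is included in \S\ref{sub43}.

\begin{prop}\label{int}
For $w\in x\FH y$, the signed measure $d\mu_w=\kappa_w(q)\,dq/q$ on $(0,1)$ has finite total variation, and
\[
\int q^n\,d\mu_w=a_n(w)\quad(n\geq1),\qquad\int d\mu_w=Z(w).
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm3}}
As $f(1)=0$, we may assume $w\in x\FH y$. By (b), $f(w)$ and $f(y)$ also lie in $x\FH y$. By \eqref{key} and Proposition \ref{int}, the identity
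\[
\int P(q)\,d\mu_{f(w)}(q)=\iint pq\,P'(pq)\,d\mu_{f(y)}(p)\,d\mu_w(q)
\]
holds for $P(s)=s^n$ with $n\geq1$, hence for every polynomial $P$ with $P(0)=0$.

Take $P(s)=1-(1-s)^N$. For $0<s<1$, both $P(s)$ and $sP'(s)=Ns(1-s)^{N-1}$ lie in $[0,1]$, the latter being a term of the binomial expansion of $(s+(1-s))^N$. As $N\to\infty$, we have $P(s)\to1$ and $sP'(s)\to0$. Dominated convergence on both sides gives
\[
Z(f(w))=\int d\mu_{f(w)}=0,
\]
as required. \qed

\begin{rem}\label{rem}
The matrices also explain the link with the harmonic product $\ast$. Let $\varphi$ be the automorphism of $\FH$ with $\varphi(x)=z$ and $\varphi(y)=-y$. For $v=x^{k_1-1}y\cdots x^{k_r-1}y$,
\[
(x\varphi(v))_{n0}=t_n\sum_{n\geq m_1>\cdots>m_r>0}t_{m_1}^{k_1}\cdots t_{m_r}^{k_r},
\]
and such sums multiply according to $\ast$ \cite{H}. For $f\neq\I$, write $f(x)=x\varphi(u)$ with $u\in\FH y$. Then \eqref{action} and Lemma \ref{inj} give $f(x\varphi(v))=x\varphi(u\ast v)$. This recovers the formula of \cite{MT} on $x\FH y$, and with it the fact, proved in \cite{T}, that the relations of Theorem \ref{thm3} belong to the linear part of Kawashima's relation.
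\end{rem}

\subsection{Proof of Proposition \ref{int}}\label{sub43}
Let $w$ be a basis element of $\FH y$. Exchanging the order of integration gives
\begin{align*}
\int_0^1q^{n-1}\kappa_{zw}(q)\,dq&=\frac1n\int_0^1p^{n-1}\kappa_w(p)\,dp,\\
\int_0^1q^{n-1}\kappa_{xw}(q)\,dq&=\frac1n\int_0^1(1+p+\cdots+p^{n-1})\kappa_w(p)\,dp.
\end{align*}
So the numbers $\int_0^1q^{n-1}\kappa_w(q)\,dq$ satisfy \eqref{rec}, and they equal $a_n(w)$.

The reflection $q\mapsto1-q$ exchanges the two integral operators that define $\kappa$. Hence $c_n(w):=\int_0^1(1-q)^{n-1}\kappa_w(q)\,dq$ satisfies \eqref{rec} with $x$ and $z$ exchanged. Since $y=z-x$, we get, for all $w\in\FH y$,
\[
c_n(y)=\frac1n,\qquad c_n(xw)=\frac{c_n(w)}n,\qquad c_n(yw)=\frac1n\sum_{m=1}^{n-1}c_m(w).
\]
Thus $c_n(x^{k_1-1}y\cdots x^{k_r-1}y)=\sum_{n=m_1>\cdots>m_r>0}m_1^{-k_1}\cdots m_r^{-k_r}$.

Finally, let $w$ be a basis element beginning with $x$. Since $\kappa_w\geq0$ and $1/q=\sum_{n\geq1}(1-q)^{n-1}$, monotone convergence gives
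\[
\int d\mu_w=\sum_{n\geq1}c_n(w)=Z(w)<\infty.
\]
These basis elements span $x\FH y$, so the proposition follows by linearity. \qed

\end{document}
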